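\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title{A short proof of polynomial expansion for sets with small sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das, Pohoata, and Sheffer proved lower bounds on $\abs{f(A,B)}$ for polynomials $f(x,y) = g(x+p(y)) + h(y)$ and real sets with small sumset. We give a short proof of both of their expansion theorems, with the same exponents and without their hypothesis on $\abs{A+A}$.

The idea is to cut each set into blocks of consecutive elements and discard at most half of the blocks before counting anything. The remaining blocks satisfy a single incidence estimate, which we apply once to $A$ and once to $B$.
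\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

How few values can a polynomial $f \in \RR[x,y]$ take on a grid? For finite nonempty $A, B \subseteq \RR$, let $f(A,B)$ be the image of $A \times B$ under $f$. When $\abs{A} = \abs{B} = n$, this image can have size $O(n)$, as happens for $x+y$ on an arithmetic progression. Elekes and R\'onyai \cite{ER00} showed that such behavior requires $f$ to be of the form $u(v(x)+w(y))$ or $u(v(x)w(y))$. For all other $f$, Raz, Sharir, and Solymosi \cite{RSS16} proved that $\abs{f(A,B)} = \Omega(n^{4/3})$, and Solymosi and Zahl \cite{SZ24} raised the exponent to $\frac32$.

More can be said about sets with additive structure. Pohoata and Sheffer \cite{PS17} obtained the exponent $\frac{14}{9} - \eps$ for a wide class of polynomials when $A$ and $B$ have difference sets of linear size. For polynomials of the form $g(x+p(y)) + h(y)$ with $\deg g, \deg h \geq 2$, Das, Pohoata, and Sheffer \cite{DPS24} reached $\frac{18}{11} - \eps$. In the other direction, Pohoata \cite{Poh26} recently showed that even an expanding polynomial can have $\abs{f(A,A)} \leq \abs{A}^{2-c_\eps}$ on sets with $\abs{A+A} \leq \abs{A}^{1+\eps}$.

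\subsection{The expansion results}

We give a short proof of the two expansion theorems of \cite{DPS24}. Throughout the paper,
\[f(x,y) = g(x+p(y)) + h(y),\]
where $g$, $p$, and $h$ are real polynomials in one variable with $\deg g \geq 2$ and $\deg h \geq 1$. The sets $A, B \subseteq \RR$ are finite and nonempty. The first theorem uses only the sumset of $A$.

\begin{theorem}[Das--Pohoata--Sheffer]\label{thm:one}
For every $\eps > 0$,
\[\abs{f(A,B)} = \Omega\left(\min\left\{\frac{\abs{A}^{28/13-\eps}\abs{B}^{4/13-\eps}}{\abs{A+A}^{12/13}}, \frac{\abs{A}^{8/3}\abs{B}^{1/3}}{\abs{A+A}^{4/3}}, \abs{A}^2, \abs{A}\abs{B}\right\}\right).\]
\end{theorem}

The second, which is the main result of \cite{DPS24}, uses both sumsets.

\begin{theorem}[Das--Pohoata--Sheffer]\label{thm:two}
Suppose that $\deg h \geq 2$ and $\abs{B+B} \leq \abs{B}^{4/3}$. For every $\eps > 0$,
\[\abs{f(A,B)} = \Omega\left(\min\left\{\frac{\abs{A}^{256/121-\eps}\abs{B}^{74/121-\eps}}{\abs{A+A}^{108/121}\abs{B+B}^{24/121}}, \frac{\abs{A}^{74/29}\abs{B}^{28/29-\eps}}{\abs{A+A}^{36/29}\abs{B+B}^{12/29}}, \abs{A}^2, \abs{A}\abs{B}\right\}\right).\]
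\end{theorem}

The implicit constants depend only on $\deg f$ and $\eps$. The original statements \cite[Theorems 1.5 and 1.6]{DPS24} also assume that $\abs{A+A} \leq c\abs{A}^{3/2}$, and they lose a factor of $\abs{B}^{\eps}$ in the second term of Theorem \ref{thm:one}. Our argument needs neither the assumption nor the loss.

\subsection{Overview of techniques}

We retain the basic strategy of \cite{DPS24}. Following the proximity method of \cite{SZ24}, one counts solutions of $f(a_1,b_1) = f(a_2,b_2)$ in which $a_1$ is near $a_2$ and $b_1$ is near $b_2$. These solutions are incidences with translates of the curves $g(x) - g(y) = \delta$. One then translates further by pairs of elements of $A$, in the spirit of Elekes \cite{Ele97}, and applies the incidence bound of Sharir and Zahl \cite{SZ17} inside $(A+A)^2$.

The difficulty is that a pair which is close in $A$ need not be close in $A+A$ after translation. In \cite{DPS24}, this is overcome by averaging along each level curve of $f$. That argument cannot be reused for $B$, where it is the number of \emph{close} solutions that must be bounded. So \cite[Section 7]{DPS24} develops a second argument, with restricted sets of pairs, a second proximity scale, a second incidence problem, and an inequality that bounds an energy in terms of itself.

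We remove the difficulty before $f$ enters the picture. We cut each set into equal blocks and delete the blocks that spread out too much under translation. After this, \emph{every} pair from a surviving block stays close under at least half of the translations. This gives an incidence estimate that is uniform over the curves involved (Lemma \ref{lem:blocks}), and it serves for both $A$ and $B$. The entire second argument is then replaced by one substitution into this lemma. We also need no dyadic decompositions, no monotone pieces of curves, and no appeal to the irreducibility theorems of Stein and Ayad.

Some of our other steps have familiar precedents. Pigeonholing over disjoint intervals of a sumset appears in Solymosi's work on sums and products \cite{Sol05}, and counting the grid cells met by a curve is standard (see \cite{SdZ15}). The uniformity in Lemma \ref{lem:blocks} is analogous to that in Shkredov's sets of Szemer\'edi--Trotter type \cite{Shk15}.

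Section \ref{sec:prelims} collects three facts about curves. Section \ref{sec:outline} states the steps of the proof, and Sections \ref{sec:blocks} and \ref{sec:energy} prove them. Section \ref{sec:conclusion} computes the exponents.

\section{Preliminaries}\label{sec:prelims}

Put $d = \deg f$ and $\eta = \eps/3$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\eta$ and on the degrees of the polynomials involved. For $g$, $p$, and $h$, these degrees are bounded in terms of $d$. Indeed, $\deg g \leq d$, the coefficient of $x^{\deg g - 1}$ in $f$ shows that $\deg p \leq d$, and $h(y) = f(0,y) - g(p(y))$.

\subsection{Incidence bounds}

Let $I(\Pi,\Gamma)$ be the number of pairs $(z,\gamma) \in \Pi \times \Gamma$ with $z \in \gamma$. As in \cite{DPS24}, we use the three-parameter case of \cite[Theorem 1.3]{SZ17}.

\begin{theorem}[Sharir--Zahl]\label{thm:sz}
Let $F \in \RR[x,y,t_1,t_2,t_3]$. Let $\Gamma$ be a finite set of algebraic curves in $\RR^2$, each obtained from the equation $F = 0$ by fixing $(t_1,t_2,t_3) \in \RR^3$, no two of which share an irreducible component. Then every finite $\Pi \subseteq \RR^2$ satisfies
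\[I(\Pi,\Gamma) = O(\abs{\Pi}^{6/11}\abs{\Gamma}^{9/11+\eta} + \abs{\Pi}^{2/3}\abs{\Gamma}^{2/3} + \abs{\Pi} + \abs{\Gamma}),\]
with a constant depending only on $\deg F$ and $\eta$.
\end{theorem}

\subsection{Irreducibility of polynomials}

For a nonconstant $u \in \RR[x]$ and $\delta \in \RR$, let
\[\gamma_{u,\delta} = \{(x,y) \in \RR^2 \mid u(x) - u(y) = \delta\}.\]
Call $\delta$ \emph{exceptional} for $u$ if $\delta = u(z) - u(w)$ for some complex roots $z$ and $w$ of $u'$. There are $O(1)$ exceptional values.

\begin{lemma}\label{lem:distinct}
Let $\deg u \geq 2$. The curves $\gamma_{u,\delta} + v$, where $\delta$ is not exceptional and $v \in \RR^2$, are irreducible. Different pairs $(\delta,v)$ give different curves.
\end{lemma}

\begin{proof}
Let $e = \deg u$, and suppose that $u(x) - u(y) - \delta$ is a product of two nonconstant complex polynomials. They have no common zero at infinity, since $x^e - y^e$ is squarefree. By B\'ezout's theorem, they have a common zero $(z,w) \in \CC^2$. Their product and its gradient vanish there, so $\delta = u(z) - u(w)$ and $u'(z) = u'(w) = 0$. Hence $\delta$ is exceptional.

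For every other $\delta$, the polynomial $u(x-v_1) - u(y-v_2) - \delta$ is therefore irreducible. It has a real zero for each sufficiently large $y$, so by B\'ezout's theorem its real zero set determines it up to a scalar. The coefficient of $x^e$ fixes the scalar, the coefficients of $x^{e-1}$ and $y^{e-1}$ determine $v$, and the constant term then determines $\delta$.
\end{proof}

\subsection{Curves in a grid}

A \emph{block} of a finite set $X \subseteq \RR$ is a nonempty set of consecutive elements of $X$.

\begin{lemma}\label{lem:grid}
Given at most $k$ disjoint blocks $A_i$ of $A$ and at most $k$ disjoint blocks $B_j$ of $B$, each level set of $f$ meets $O(k)$ of the products $A_i \times B_j$.
\end{lemma}

\begin{proof}
Let $Z$ be a level set. Draw at most $2k$ axis-parallel lines, none contained in $Z$, so that the products lie in different open cells. These lines contain at most $2dk$ points of $Z$, each on the boundary of at most four cells. Any other cell that meets $Z$ contains a whole connected component of $Z$. By Harnack's theorem, a real plane curve of degree at most $d$ has $O(d^2)$ connected components (see \cite[Section 2.2]{SZ17}).
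\end{proof}

\section{Outline of the proof}\label{sec:outline}

The following lemma contains our only use of Theorem \ref{thm:sz}.

\begin{lemma}\label{lem:blocks}
Let $X \subseteq \RR$ be finite with $\abs{X+X} = \kappa\abs{X}$, let $1 \leq k \leq \abs{X}$ be an integer, and put $q = \abs{X}^2/k$. There are at most $k$ disjoint blocks, covering at least a quarter of $X$, such that the set $P \subseteq X^2$ of pairs lying in a common block has size at most $q$ and the following property. If $\deg u \geq 2$ and $\Delta \subseteq \RR$ is a finite set containing no exceptional value for $u$, then
\[\sum_{\delta \in \Delta} \max_{v \in \RR^2} \abs{P \cap (\gamma_{u,\delta} + v)} = O(\kappa^{12/11}q^{4/11+\eta}\abs{\Delta}^{9/11+\eta} + \kappa^{4/3}q^{1/3}\abs{\Delta}^{2/3} + \abs{\Delta}).\]
\end{lemma}

From now on, we write
\[n = \abs{A}, \quad m = \abs{B}, \quad N = \abs{f(A,B)}, \quad K = \frac{\abs{A+A}}{n}, \quad L = \frac{\abs{B+B}}{m}.\]
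Let $1 \leq k \leq \min\{n,m\}$ be an integer, to be chosen in Section \ref{sec:conclusion}. Applying Lemma \ref{lem:blocks} to $A$ and to $B$ gives sets of pairs $P_A$ and $P_B$, of sizes at most $q_A = n^2/k$ and $q_B = m^2/k$. Define
\[r(\delta) = \max_{v \in \RR^2} \abs{P_A \cap (\gamma_{g,\delta} + v)} \quad \text{and} \quad s(\delta) = \abs{P_B \cap \gamma_{h,\delta}}.\]
These curves meet each vertical line in $O(1)$ points, so $r(\delta) = O(n)$ and $s(\delta) = O(m)$.

For each integer $i \geq 1$, let $\Delta_i$ be the set of $\delta$ with $s(\delta) \geq i$ that are exceptional for neither $g$ nor $h$. Since $\sum_\delta s(\delta) = \abs{P_B}$, we have
\begin{equation}\label{eqn:trivial}
\sum_{i \geq 1} \abs{\Delta_i} \leq q_B \quad \text{and} \quad \abs{\Delta_i} \leq \frac{q_B}{i}.
\end{equation}
We will compare two bounds on the quantity
\[E = \sum_{\delta \in \Delta_1} r(\delta)s(\delta) = \sum_{i \geq 1} \sum_{\delta \in \Delta_i} r(\delta).\]

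\begin{lemma}\label{lem:lower}
There are constants $c_1, c_2 > 0$, depending only on $d$, such that
\[E \geq c_1\frac{n^2m^2}{kN} - c_2nm.\]
\end{lemma}

\begin{lemma}\label{lem:upper}
Suppose that $\mu \geq 1$ satisfies
\begin{equation}\label{eqn:tail}
\abs{\Delta_i} = O(\mu q_B/i^2) \quad \text{for all } i \geq 1.
\end{equation}
Then
\[E = O\bigl((nm)^{2\eta}K^{12/11}q_A^{4/11}q_B^{9/11}\mu^{2/11} + K^{4/3}q_A^{1/3}q_B^{2/3}\mu^{1/3} + q_B\bigr).\]
\end{lemma}

The proofs of the two theorems differ only in the choice of $\mu$.

\begin{lemma}\label{lem:mu}
Condition \eqref{eqn:tail} holds with $\mu = m$. Under the hypotheses of Theorem \ref{thm:two}, it also holds with $\mu = m^{5\eta}L^{4/3}q_B^{2/9}$.
\end{lemma}

\section{Choosing the blocks}\label{sec:blocks}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Take disjoint blocks $X_1, \ldots, X_k$ in increasing order, each of size $\lfloor \abs{X}/k \rfloor \geq \abs{X}/(2k)$. Call $(i,j)$ \emph{heavy} if the convex hull of $X_i + X_j$ contains more than $8\abs{X+X}/k$ elements of $X+X$, and \emph{light} otherwise.

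For each fixed value of $i-j$, these convex hulls are disjoint intervals, so at most $k/8$ of the pairs are heavy. Thus there are at most $k^2/4$ heavy pairs in total. Discard $X_i$ if $(i,j)$ is heavy for more than $k/2$ values of $j$. At least $k/2$ blocks are kept, and they cover at least a quarter of $X$. Define
\[P = \bigcup_{X_i \text{ kept}} X_i \times X_i, \qquad Q = \bigcup_{j=1}^k X_j \times X_j, \qquad \Pi = \bigcup_{(i,j) \text{ light}} (X_i+X_j) \times (X_i+X_j).\]
Then $P \subseteq Q$ and $q/4 \leq \abs{Q} \leq q$. Since the blocks have equal sizes,
\begin{equation}\label{eqn:half}
\text{every $z \in P$ satisfies $z + w \in \Pi$ for at least half of all $w \in Q$.}
\end{equation}
The two coordinates of a point of $\Pi$ are at most $8\abs{X+X}/k$ places apart in the ordered set $X+X$. Hence $\abs{\Pi} = O(\abs{X+X}^2/k) = O(\kappa^2q)$.

Now take $u$ and $\Delta \neq \emptyset$ as in the lemma. For each $\delta \in \Delta$, let $\sigma_\delta$ be a translate of $\gamma_{u,\delta}$ containing as many points of $P$ as possible, and put
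\[\Gamma = \{\sigma_\delta + w \mid \delta \in \Delta, \, w \in Q\}.\]
By Lemma \ref{lem:distinct}, these are $\abs{Q}\abs{\Delta}$ distinct irreducible curves. If $z \in \sigma_\delta$, then $z+w \in \sigma_\delta + w$, so \eqref{eqn:half} gives
\[I(\Pi,\Gamma) \geq \frac{\abs{Q}}{2}\sum_{\delta \in \Delta} \abs{P \cap \sigma_\delta}.\]

For an upper bound, apply Theorem \ref{thm:sz} with $F = u(x-t_1) - u(y-t_2) - t_3$. Since $\Pi \subseteq Q+Q$, we have $\abs{\Pi} \leq \abs{Q}^2 \leq \abs{\Gamma}^2$, so the third term in that theorem is at most the second. Therefore
\[I(\Pi,\Gamma) = O\bigl((\kappa^2q)^{6/11}(q\abs{\Delta})^{9/11+\eta} + (\kappa^2q)^{2/3}(q\abs{\Delta})^{2/3} + q\abs{\Delta}\bigr).\]
Dividing by $\abs{Q}/2 \geq q/8$ proves the lemma.
\end{proof}

\section{Lower and upper bounds on \texorpdfstring{$E$}{E}}\label{sec:energy}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
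The products $A_i \times B_j$ of the chosen blocks contain at least $nm/16$ points. Put two of these points in the same class if they lie in the same product and have the same value of $f$. By Lemma \ref{lem:grid}, there are $O(kN)$ classes. By Cauchy--Schwarz, there are $\Omega(n^2m^2/(kN))$ ordered pairs of points $(a_1,b_1)$, $(a_2,b_2)$ in a common class.

Each such pair satisfies $(a_1,a_2) \in P_A$, $(b_2,b_1) \in P_B$, and
\[g(a_1 + p(b_1)) - g(a_2 + p(b_2)) = h(b_2) - h(b_1).\]
If both sides equal $\delta$, then there are at most $s(\delta)$ choices for $(b_2,b_1)$. Each choice confines $(a_1,a_2)$ to a translate of $\gamma_{g,\delta}$. So the number of pairs is at most $\sum_\delta r(\delta)s(\delta)$. The $O(1)$ exceptional values contribute $O(nm)$ to this sum, and the others contribute $E$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
For $\theta \in \{\frac23, \frac{9}{11}\}$, the bounds \eqref{eqn:trivial} and \eqref{eqn:tail} give
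\[\sum_{i \geq 1} \abs{\Delta_i}^\theta = O\left(\sum_{i \leq \mu} \left(\frac{q_B}{i}\right)^\theta + \sum_{i > \mu} \left(\frac{\mu q_B}{i^2}\right)^\theta\right) = O(q_B^\theta\mu^{1-\theta}),\]
because $\frac12 < \theta < 1$. Since $q_A\abs{\Delta_i} \leq (nm)^2$, Lemma \ref{lem:blocks} for $A$ and $g$ gives
\[\sum_{\delta \in \Delta_i} r(\delta) = O\bigl((nm)^{2\eta}K^{12/11}q_A^{4/11}\abs{\Delta_i}^{9/11} + K^{4/3}q_A^{1/3}\abs{\Delta_i}^{2/3} + \abs{\Delta_i}\bigr).\]
Now sum over $i$, using \eqref{eqn:trivial} for the last term.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mu}]
We may assume that $\Delta_i \neq \emptyset$. Then $i = O(m)$, so the first assertion follows from \eqref{eqn:trivial}. For the second, Lemma \ref{lem:blocks} for $B$ and $h$ gives
\[i\abs{\Delta_i} \leq \sum_{\delta \in \Delta_i} s(\delta) = O\bigl(m^{4\eta}L^{12/11}q_B^{4/11}\abs{\Delta_i}^{9/11} + L^{4/3}q_B^{1/3}\abs{\Delta_i}^{2/3} + \abs{\Delta_i}\bigr).\]
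Our choice of $\mu$ ensures that $m^{4\eta}L^{12/11}q_B^{2/11} \leq \mu^{9/11}$. It also ensures that $L^2 \leq \mu$, since $L^3 \leq m \leq q_B$. Dividing by $\mu\abs{\Delta_i}$ and writing $t = q_B/(\mu\abs{\Delta_i})$, we get
\[i/\mu = O(t^{2/11} + t^{1/3} + 1).\]
Thus $i/\mu = O(t^{1/2})$ when $t \geq 1$. The same holds when $t < 1$, because \eqref{eqn:trivial} says that $i/\mu \leq t$. Squaring gives \eqref{eqn:tail}.
\end{proof}

\section{Completing the proofs}\label{sec:conclusion}

\subsection{Setting the value of \texorpdfstring{$k$}{k}}

Both theorems are trivial when $n = 1$, so let $a$ and $a'$ be distinct elements of $A$. At least one of the polynomials $f(a,y)$ and $f(a',y)$ is nonconstant. This is clear if $p$ is constant, and otherwise their difference has degree $(\deg g - 1)\deg p \geq 1$. Hence $N \geq m/d$. Also $N \geq n/d$, since $f(x,b)$ is nonconstant for every $b$. Set
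\[k = \lfloor cnm/N \rfloor, \quad \text{where} \quad c = \min\left\{\frac1d, \frac{c_1}{c_2+1}\right\}.\]
Then $k \leq \min\{n,m\}$. If $k = 0$, then $N > cnm$ and both theorems hold. So assume that $k \geq 1$, in which case
\begin{equation}\label{eqn:N}
N = \Omega(nm/k).
\end{equation}

Lemma \ref{lem:lower} now gives $E \geq nm$, so one of the three terms in Lemma \ref{lem:upper} is $\Omega(nm)$. If it is the last one, then $k = O(m/n)$, so $N = \Omega(n^2)$ and both theorems hold. Otherwise, substituting $q_A = n^2/k$ and $q_B = m^2/k$ shows that
\begin{equation}\label{eqn:k}
k^{13} = O\bigl((nm)^{22\eta}K^{12}n^{-3}m^7\mu^2\bigr) \quad \text{or} \quad k^3 = O(K^4n^{-1}m\mu).
\end{equation}

\subsection{Proof of Theorem \ref{thm:one}}

Take $\mu = m$. By \eqref{eqn:N} and \eqref{eqn:k},
\[N^{13} = \Omega\left(\frac{n^{16}m^4}{(nm)^{22\eta}K^{12}}\right) \quad \text{or} \quad N^3 = \Omega\left(\frac{n^4m}{K^4}\right).\]
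Since $K = \abs{A+A}/n$ and $\eta = \eps/3$, these give the first two terms of Theorem \ref{thm:one}. \qed

\subsection{Proof of Theorem \ref{thm:two}}

Take the second value of $\mu$ in Lemma \ref{lem:mu}, so that $\mu^9 = m^{4+45\eta}L^{12}k^{-2}$. Raising \eqref{eqn:k} to the ninth power gives
\[k^{121} = O\bigl((nm)^{288\eta}K^{108}L^{24}n^{-27}m^{71}\bigr) \quad \text{or} \quad k^{29} = O(K^{36}L^{12}n^{-9}m^{13+45\eta}).\]
By \eqref{eqn:N},
\[N^{121} = \Omega\left(\frac{n^{148}m^{50}}{(nm)^{288\eta}K^{108}L^{24}}\right) \quad \text{or} \quad N^{29} = \Omega\left(\frac{n^{38}m^{16-45\eta}}{K^{36}L^{12}}\right).\]
Since $K = \abs{A+A}/n$, $L = \abs{B+B}/m$, and $\eta = \eps/3$, these give the first two terms of Theorem \ref{thm:two}. \qed

\begin{remark}
The difference set versions in \cite[Remark 1.7]{DPS24} follow as well. In Section \ref{sec:blocks}, replace $X+X$ and $X_i+X_j$ by $X-X$ and $X_i-X_j$, group the pairs $(i,j)$ by the value of $i+j$, and translate by $-w$ instead of $w$. With $\kappa$, $K$, and $L$ defined by difference sets, the rest of the proof is unchanged.
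\end{remark}

\end{document}
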